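\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\E{\mathcal E}
\def\cS{\mathcal S}
\def\X{\mathcal X}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cB{\mathcal B}
\def\pa{\partial}

\title{Nonlinear stability of expanding Goldreich--Weber stars\\ through a wave equation on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Had\v zi\'c and Jang on the radial stability of expanding stars in the mass-critical Euler--Poisson system, in their original norms. The derivative of the rescaled flow map with respect to the squared Lagrangian radius solves a uniformly hyperbolic quasilinear wave equation on the sphere $S^{16}$. In this equation neither the vacuum boundary nor the centre of the star is singular. One energy estimate then treats both self-similar and linear expansion, and it also constructs the solutions. We need no local well-posedness theory and no smallness of the parameter that labels the stars.
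\end{abstract}

\tableofcontents

\section{Introduction}

A self-gravitating gas with density $\rho$, velocity $\mathbf v$ and pressure $\rho^{4/3}$ obeys the Euler--Poisson system
\begin{equation}\label{EP}
\pa_t\rho+\operatorname{div}(\rho\mathbf v)=0,\qquad
\rho(\pa_t+\mathbf v\cdot\nabla)\mathbf v+\nabla\rho^{4/3}+\rho\nabla\Phi=0,\qquad
\Delta\Phi=4\pi\rho .
\end{equation}
The gas fills a bounded region of $\R^3$. The boundary of this region moves with the fluid, the density vanishes there, and $\Phi\to0$ at infinity. The mass $\int\rho$ and the energy
\[
E=\int\Big(\tfrac12\rho|\mathbf v|^2+3\rho^{4/3}+\tfrac12\rho\Phi\Big)
\]
are conserved. The exponent $\frac43$ is called mass-critical because the scaling symmetry of \eqref{EP} leaves the mass unchanged.

This symmetry allows a star to expand or collapse without changing its shape. Such solutions were found by Goldreich and Weber \cite{GW} and studied further in \cite{Ma92,FL}. Had\v zi\'c and Jang \cite{HJ} proved that the expanding ones are stable under radial perturbations. The purpose of this article is to give a simpler proof of their results.

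\subsection{The expanding stars}

Let $\delta\in\R$, and let $w\in C^2[0,1]$ be positive on $[0,1)$ and satisfy
\begin{equation}\label{LE}
w''+\frac2zw'+\pi w^3=-\frac34\delta,\qquad w'(0)=0,\qquad w(1)=0,\qquad w'(1)<0 .
\end{equation}
The last inequality is the physical vacuum condition. Such profiles exist for all $\delta$ above a negative threshold \cite{FL}. We take one as given and use nothing about it except \eqref{LE}. If
\[
\lambda^2\ddot\lambda=\delta,\qquad \lambda(0)=1,\qquad \dot\lambda(0)=\lambda_1,
\]
then the density $\lambda^{-3}w^3(r/\lambda)$ and the radial velocity $r\dot\lambda/\lambda$ solve \eqref{EP}. The quantity $\dot\lambda^2+2\delta/\lambda$ is constant in time.

\begin{definition}
The star $(w,\lambda)$ is \emph{self-similarly expanding} if $\delta<0$ and $\lambda_1=\sqrt{2|\delta|}$. In that case $\lambda=(1+\frac32\lambda_1t)^{2/3}$. It is \emph{linearly expanding} if $\delta>0$, or if $\delta\le0$ and $\lambda_1>\sqrt{2|\delta|}$. In that case $\lambda>0$ for all $t\ge0$ and $\dot\lambda\to(\lambda_1^2+2\delta)^{1/2}>0$.
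\end{definition}

\subsection{Main results}

\begin{theorem}[Self-similar expansion, informal version]
Small radial perturbations of a self-similarly expanding star that have zero energy exist for all time. After rescaling they converge to the self-similar star of the same mass.
\end{theorem}

\begin{theorem}[Linear expansion, informal version]
Small radial perturbations of a linearly expanding star exist for all time. After rescaling they stay close to the star and converge to a limiting profile.
\end{theorem}

The precise statements are Theorems \ref{T1} and \ref{T2}. In \cite{HJ} they are proved for $\delta>-\varepsilon$, with $\varepsilon>0$ small. Our argument does not need this restriction.

\section{Lagrangian formulation}

\subsection{The equation and its energy}

We use the formulation of \cite{Ja,HJ}. The particle with label $z\in[0,1]$ is at radius $z\chi(t,z)$. The reference star has the same mass as the perturbed one, and the labels are chosen so that the density is $w^3/J$, where $J=J[\chi]=\chi^2(\chi+z\chi_z)$. Data and solutions are always required to satisfy $\chi>0$ and $J>0$ on $[0,1]$. The system \eqref{EP} becomes
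\begin{equation}\label{chi}
\chi_{tt}+F[\chi]=0,\qquad F[\chi]=\frac{\chi^2}{w^3z}\pa_z\big(w^4J^{-4/3}\big)+\frac{g}{\chi^2},
\end{equation}
where, by \eqref{LE}, $g=z^{-3}\int_0^z4\pi w^3r^2\,dr=-\delta-4w'/z$.

Write $\bar f$ for the average of $f$ with respect to $w^3z^4\,dz$. The energy $E$ is a fixed positive multiple of
\[
\tfrac12\overline{\chi_t^2}+U[\chi],\qquad U[\chi]=\overline{3wz^{-2}J^{-1/3}-g\chi^{-1}} .
\]
The variation of $J$ in a direction $f$ is $z^{-2}\pa_z(z^3\chi^2f)$. An integration by parts therefore gives
\begin{equation}\label{dU}
U'[\chi]f=\overline{F[\chi]f}.
\end{equation}
For constants $c>0$ we have $F[c\chi]=c^{-2}F[\chi]$ and $U[c\chi]=c^{-1}U[\chi]$. Since $F[1]=-\delta$, it follows that $U[1]=-U'[1]1=\delta$.

\subsection{Stability in similarity variables}

For both types of star we set
\[
\chi=\lambda\psi=\lambda(1+\phi),\qquad s=\int_0^t\lambda^{-3/2}\,dt',\qquad \beta=\lambda^{1/2}\dot\lambda .
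\]
Then $\chi_t=\lambda^{-1/2}(\psi_s+\beta\psi)$, and $\lambda^2$ times equation \eqref{chi} reads
\begin{equation}\label{psi}
\psi_{ss}+\frac\beta2\psi_s+\delta\psi+F[\psi]=0,\qquad (\phi,\phi_s)|_{s=0}=(\phi_0,\phi_1).
\end{equation}
For a self-similar star, $\beta=\sqrt{2|\delta|}$ is constant and $s$ ranges over $[0,\infty)$. For a linearly expanding star, $\beta$ is bounded below and $s$ ranges over a \emph{finite} interval $[0,s_\infty)$. In the second case \cite{HJ} uses the time $\tau=\int_0^t\lambda^{-1}dt'$, for which $\phi_s=\lambda^{1/2}\phi_\tau$.

Let $\|f\|_{\delta,k}^2=\int_0^1f^2w^{3+k}z^4\,dz$ and $\cS=\pa_z^2+\frac4z\pa_z$. Up to repeated terms, the norms of \cite{HJ} are
\begin{gather*}
\E=\sum_{i+k\le8}\|\pa_s^i\pa_z^k\phi\|_{\delta,k}^2,\qquad
\|f\|_{\mathfrak H}^2=\sum_{j=0}^4\|\cS^jf\|_{\delta,2j}^2,\\
\tilde\E=\tilde\E(\phi,\phi_\tau)=\lambda\|\phi_\tau\|_{\mathfrak H}^2+\|\phi\|_{\mathfrak H}^2+\sum_{j=0}^4\|\pa_z\cS^j\phi\|_{\delta,2j+1}^2 .
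\end{gather*}
The derivatives $\pa_s^i\phi$ with $i\ge2$ are computed from \eqref{psi}. Uniqueness below refers to solutions for which $\E$, respectively $\tilde\E$, is locally bounded in time. All constants may depend on the star $(w,\lambda)$.

\begin{theorem}[Self-similarly expanding stars]\label{T1}
For every self-similarly expanding star there are $\epsilon,c,C>0$ with the following property. If the data satisfy $E=0$ and $\E(0)\le\epsilon$, then \eqref{psi} has a unique solution for all $s\ge0$, and
\[
\E(s)\le C\E(0)e^{-cs}.
\]
\end{theorem}

\begin{theorem}[Linearly expanding stars]\label{T2}
For every linearly expanding star there are $\epsilon,C>0$ with the following property. If $\tilde\E(0)\le\epsilon$, then \eqref{psi} has a unique solution for all $\tau\ge0$, and $\sup_{\tau\ge0}\tilde\E\le C\tilde\E(0)$. Moreover, there is a function $\phi_\infty(z)$ with $\tilde\E(\phi_\infty,0)\le C\tilde\E(0)$ such that
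\[
\|\phi-\phi_\infty\|_{\mathfrak H}+\|\phi_\tau\|_{\mathfrak H}\le C\tilde\E(0)^{1/2}\lambda^{-1/2}.
\]
\end{theorem}

\begin{remark}
The statements in \cite{HJ} have to be read in this way on two points. First, $\epsilon$ must depend on the star. For instance, the data $\phi_0=0$, $\phi_1=-2\sqrt{2|\delta|}$ have zero energy and satisfy $\E(0)=O(|\delta|)$ as $\delta\to0^-$, yet they generate a collapsing star. Second, the square root in the last estimate cannot be dropped, as one sees at $\tau=0$.
\end{remark}

\subsection{Earlier work and method of proof}

The proof in \cite{HJ} starts from the local theory for physical vacuum boundaries \cite{CS,JM,Ja} and builds two weighted energy methods. For self-similar stars it commutes the equation with $\pa_s$ and recovers spatial derivatives by an elliptic induction. For linearly expanding stars it commutes with powers of $\cS$. Had\v zi\'c, Jang and Lam \cite{HJL} extended the results to nonradial perturbations, irrotational in the self-similar case, again by weighted estimates. Their work covers all linearly expanding stars. A viscous analogue is treated in \cite{Cao}.

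Our starting point is due to Makino \cite{Ma1,Ma2}; see also \cite{HLMY}. He observed that near the vacuum boundary the linearized operator is a radial Laplacian, in dimension $8$ for the exponent $\frac43$. In that picture $\phi_z$ counts as a second derivative, so the equation is fully nonlinear, and he solved it by the Nash--Moser theorem. He also noticed that the extra first-order term in the linearization vanishes at the boundary. Identity \eqref{key} below is a form of this fact.

We differentiate the equation once with respect to $x=z^2$. This raises the effective dimension by two at each end, which corresponds to the shift of weights in \cite{JM}. It has three consequences.
\begin{enumerate}
\item The function $u=\phi_x$ solves an ordinary quasilinear wave equation on a closed manifold. The standard Sobolev calculus replaces the weighted nonlinear estimates.
\item The growing mode, which is constant in space, disappears. The linear operator acting on $u$ is positive.
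\item Only the mean $\bar\phi$ remains, and it solves an ordinary differential equation.
\end{enumerate}
Since $s_\infty<\infty$, Theorem \ref{T2} is then just stability on a finite time interval. A compactification of time was used for expanding gases by Serre \cite{Se}. For Theorem \ref{T1} we take two ideas from \cite{HJ}: adding a cross term to the energy, and controlling $\bar\phi$ through $E=0$. We use the constraint $E=0$ as the evolution equation for $\bar\phi$, so that the Galerkin approximations themselves are global and decay.

Besides Hardy's inequality, we quote only textbook facts: Sobolev calculus and elliptic theory on closed manifolds \cite{Ta}, and Whitney's theorem that a smooth even function of $z$ is a smooth function of $z^2$ \cite{Wh}.

Section \ref{S3} contains the reduction and the energy estimate. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}. Appendix \ref{AA} proves the positivity of the linear operator, and Appendix \ref{AB} compares our norms with $\E$ and $\tilde\E$.

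\section{A wave equation on the sphere}\label{S3}

\subsection{The differentiated equation}

The profile $w$ is a radial solution of a semilinear elliptic equation in the unit ball of $\R^3$, so it is smooth. By Whitney's theorem $w(z)=W(x)$, where $x=z^2$ and $W\in C^\infty[0,1]$. The function $W$ has a simple zero at $x=1$. Put
\[
m=x^{3/2}W^3,\qquad \sigma=\tfrac{16}3xW,\qquad b=\frac{(m\sigma)_x}{m}=\tfrac{40}3W+\tfrac{64}3xW_x .
\]
Then $\bar f$ is the average of $f$ with respect to $m\,dx$. Our unknowns are
\[
\mu=\bar\phi,\qquad u=\phi_x,\qquad\text{so that}\quad \phi=\mu+Iu,
\]
where $Iu$ is the primitive of $u$ with mean zero.

We have $J=\psi^2(\psi+2xu)$ and $J_x=\psi^2(2xu_x+5u)+4x\psi u^2$. Since $z^{-1}\pa_z=2\pa_x$, this gives
\begin{equation}\label{F}
\delta\psi+F[\psi]=-a\sigma u_x+B,
\end{equation}
where $a$ and $B$ are the following smooth functions of $(x,\phi,u)$:
\[
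a=\psi^4J^{-7/3},\qquad
B=-a\Big(\tfrac{40}3Wu+\frac{2\sigma u^2}{\psi}\Big)+8W_x\big(\psi^2J^{-4/3}-\psi^{-2}\big)+\delta\big(\psi-\psi^{-2}\big).
\]
Define
\[
Au=-(\sigma u_x+bu)_x+3\delta u=-\frac{(m\sigma^2u_x)_x}{m\sigma}+Vu,\qquad V=3\delta-b_x .
\]

\begin{lemma}\label{L:diff}
We have $\pa_x(\delta\psi+F[\psi])=aAu+Q$. Here $Q=c_0+c_1\sigma u_x+c_2\sigma u_x^2$, the $c_i$ are smooth functions of $(x,\phi,u)$, and $c_0=O(\phi^2+u^2)$, $c_1=O(|\phi|+|u|)$.
\end{lemma}

\begin{proof}
Since $J_u=2x\psi^2$, we have $\pa_u(8W_x\psi^2J^{-4/3})=-\frac{64}3xW_xa$. For the same reason $a_u$ is divisible by $x$, so $Wa_u$ is divisible by $\sigma$. Hence
\begin{equation}\label{key}
B_u=-ab+\sigma R,
\end{equation}
where $R$ is smooth and vanishes at $u=0$. Let $\pa_1$ denote the partial derivative in the first argument of a function of $(x,\phi,u)$. Differentiating \eqref{F} and using \eqref{key}, we obtain the stated formula with
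\[
c_2=-a_u,\qquad c_1=R-\pa_1a-a_\phi u,\qquad c_0=\pa_1B+B_\phi u-aVu .
\]
The bounds follow from $a(x,0,0)=1$ and $B=3\delta\phi-bu+O(\phi^2+u^2)$.
\end{proof}

A function vanishes if and only if its derivative and its mean vanish. Thus \eqref{psi} is equivalent to the system
\begin{align}
u_{ss}+\frac\beta2u_s+aAu+Q&=0,\label{wave}\\
\mu_{ss}+\frac\beta2\mu_s+\overline{B-a\sigma u_x}&=0.\label{mean}
\end{align}

\subsection{The lift to the sphere}

Let $\Sp=\{(X,Y)\in\R^7\times\R^{10}:|X|^2+|Y|^2=1\}$, and put $x=|X|^2$. Functions of $x\in[0,1]$ are the same as $O(7)\times O(10)$-invariant functions on $\Sp$. We have $|\nabla x|^2=4x(1-x)$, and the image of the surface measure under $x$ is a multiple of $x^{5/2}(1-x)^4dx$.

The function $h=\frac43W/(1-x)$ is smooth and positive, and $h|\nabla x|^2=\sigma$. Let $d\nu$ be $h^4$ times the surface measure, normalized so that its image is $m\sigma\,dx$. For invariant $u$ we then have
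\begin{equation}\label{lift}
\sigma u_x=h\nabla x\cdot\nabla u,\qquad \sigma u_x^2=h|\nabla u|^2,\qquad Au=-h^{-4}\operatorname{div}(h^5\nabla u)+Vu .
\end{equation}
The last identity holds because both sides are symmetric in $L^2(\nu)$ and have the same quadratic form.

So $A$ is a self-adjoint elliptic operator with smooth coefficients on $\Sp$. Also, $Q$ is a smooth function of the point of $\Sp$ and of $(\phi,u,\nabla u)$, and it vanishes to second order when $(\phi,u,\nabla u)=0$. In particular, \eqref{wave} is a nondegenerate quasilinear wave equation.

\begin{lemma}\label{L:pos}
The lowest eigenvalue of $A$ is positive.
\end{lemma}

The proof is in Appendix \ref{AA}. Let $H^k$ be the space of invariant functions in $H^k(\Sp)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\nu)$. By elliptic regularity we may norm $H^k$ by
\[
\langle u,v\rangle_k=\langle A^{k/2}u,A^{k/2}v\rangle,\qquad \|u\|_k^2=\langle u,u\rangle_k .
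\]

The coordinates $(X,Y/|Y|)$ and $(Y,X/|X|)$ cover $\Sp$. In them an invariant function is a function on the unit ball of $\R^7$ or of $\R^{10}$, on which $A$ acts as a second-order operator with smooth coefficients. The Sobolev calculus for invariant functions is therefore that of dimension $10$. We use the following standard facts.
\begin{itemize}
\item $H^6\subset C^0(\Sp)$ and $H^7\subset C^1(\Sp)$.
\item In dimension $d$, multiplication is bounded from $H^j\times H^k$ to $H^l$ if $0\le l\le\min(j,k)$ and $j+k-l>d/2$.
\item If $k>d/2$ and a smooth function $G(\cdot,f)$ vanishes to order $r\ge1$ at $f=0$, then $\|G(\cdot,f)\|_{H^k}\lesssim\|f\|_{H^k}^r$ for $f$ small in $H^k$.
\end{itemize}

We measure a solution by
\[
\X_n^2=\mu^2+\mu_s^2+\|u\|_n^2+\|u_s\|_{n-1}^2,\qquad n\in\{7,8\}.
\]
The next lemma, proved in Appendix \ref{AB}, translates this into the notation of \cite{HJ}.

\begin{lemma}\label{L:norms}
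\begin{enumerate}
\item[(a)] For $k\ge0$ we have $\|Iu\|_{k+1}\lesssim\|u\|_k$. Also $\overline{(Iu)^2}\lesssim\|u\|_0^2$ and $|\bar f|\lesssim\|f\|_0$.
\item[(b)] We have $\|f\|_{\mathfrak H}\simeq|\bar f|+\|f_x\|_7$ and $\tilde\E\simeq\X_8^2$.
\item[(c)] For a self-similar star $\X_7^2\lesssim\E$. If $\X_7$ is small, then also $\E\lesssim\X_7^2$.
\end{enumerate}
\end{lemma}

Part (a) and the Sobolev calculus show that, when $\X_n$ is small,
\begin{equation}\label{nl}
\|a-1\|_n+\|a_s\|_{L^\infty}\lesssim\X_n,\qquad \|Q\|_{n-1}\lesssim\X_n^2 .
\end{equation}

\subsection{The energy estimate}

Define the symmetric forms
\[
\cB_f(u,v)=\int fh\,\nabla A^3u\cdot\nabla A^3v\,d\nu\quad(n=7),\qquad
\cB_f(u,v)=\int f\,A^4u\,A^4v\,d\nu\quad(n=8).
\]
They satisfy $|\cB_f(u,v)|\lesssim\|f\|_{L^\infty}\|u\|_n\|v\|_n$.

\begin{lemma}\label{L:comm}
If $f\in H^n$ and $u,v$ are smooth and invariant, then
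\[
\big|\langle fAu,A^{n-1}v\rangle-\cB_f(u,v)\big|\lesssim\|f\|_n\|u\|_n\|v\|_{n-1}.
\]
\end{lemma}

\begin{proof}
We have
\[
\langle fAu,A^{n-1}v\rangle=\langle fA^4u,A^{n-4}v\rangle+\langle[A^3,f]Au,A^{n-4}v\rangle .
\]
In either chart, $[A^3,f]Au$ is a sum of products $\pa^if\,\pa^jAu$ with smooth coefficients, where $i\ge1$ and $i+j\le6$. The two factors lie in $H^{n-i}$ and $H^{n-2-j}$. Both exponents are at least $n-7$, and their sum exceeds $n-7$ by at least $6$. Hence $\|[A^3,f]Au\|_{n-7}\lesssim\|f\|_n\|u\|_n$. This bounds the second term, since $\|A^{n-4}v\|_{7-n}=\|v\|_{n-1}$.

For $n=8$ the first term is $\cB_f(u,v)$. For $n=7$ an integration by parts shows that it equals
\[
\cB_f(u,v)+\int\big(h\nabla f\cdot\nabla A^3u+VfA^3u\big)A^3v\,d\nu ,
\]
and the last integral is $O(\|f\|_{C^1}\|u\|_7\|v\|_6)$.
\end{proof}

Let $\Pi_\ell$ be the orthogonal projection onto the span of the first $\ell$ invariant eigenfunctions of $A$. We approximate \eqref{wave} by the Galerkin system
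\begin{equation}\label{Gal}
u_{ss}+\frac\beta2u_s+\Pi_\ell(aAu+Q)=0,\qquad (u,u_s)|_{s=0}=(\Pi_\ell\pa_x\phi_0,\Pi_\ell\pa_x\phi_1),
\end{equation}
where $u$ takes values in the range of $\Pi_\ell$. The coefficients are evaluated at $\phi=\mu+Iu$. For now, $\mu$ is any $C^1$ function of $s$.

\begin{proposition}[Energy identities]\label{P:energy}
Let $u$ solve \eqref{Gal}, and put $\cH=\|u_s\|_{n-1}^2+\|u\|_n^2+\cB_{a-1}(u,u)$. As long as $\X_n$ is small, $\cH\simeq\|u_s\|_{n-1}^2+\|u\|_n^2$ and
\begin{align}
\pa_s\cH&=-\beta\|u_s\|_{n-1}^2+O(\X_n^3),\label{en1}\\
\pa_s\langle u,u_s\rangle_{n-1}&=\|u_s\|_{n-1}^2-\|u\|_n^2-\frac\beta2\langle u,u_s\rangle_{n-1}+O(\X_n^3).\label{en2}
\end{align}
The constants do not depend on $\ell$ or $s$.
\end{proposition}

\begin{proof}
Pair \eqref{Gal} with $A^{n-1}v$, where $v=u_s$ or $v=u$. The projection drops out. By \eqref{nl} and Lemma \ref{L:comm},
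\[
\langle u_{ss},v\rangle_{n-1}+\frac\beta2\langle u_s,v\rangle_{n-1}+\langle u,v\rangle_n+\cB_{a-1}(u,v)=O(\X_n^3).
\]
Now use $2\cB_{a-1}(u,u_s)=\pa_s\cB_{a-1}(u,u)-\cB_{a_s}(u,u)$. By \eqref{nl}, both $\cB_{a_s}(u,u)$ and $\cB_{a-1}(u,u)$ are $O(\X_n^3)$.
\end{proof}

\subsection{Compactness and uniqueness}

\begin{lemma}\label{L:limit}
Let $(\mu^\ell,u^\ell)$ solve \eqref{Gal} on $[0,S)$, with $\X_n$ uniformly small. Along a subsequence, $(\mu^\ell,u^\ell,u_s^\ell)$ converges in $\R\times H^{n-1}\times H^{n-2}$, locally uniformly in $s$. The limit solves \eqref{wave} with data $(\pa_x\phi_0,\pa_x\phi_1)$. For every $s$, the convergence of $(u^\ell,u^\ell_s)$ is also weak in $H^n\times H^{n-1}$.
\end{lemma}

\begin{proof}
By \eqref{Gal} and \eqref{nl}, $u^\ell_{ss}$ is bounded in $H^{n-2}$, locally in time. The theorems of Rellich and Arzel\`a--Ascoli give the convergence. The functions $\phi^\ell$ and $u^\ell$ then converge uniformly, $Au^\ell$ converges in $L^2$, and $\nabla u^\ell$ is uniformly bounded and converges in $L^2$. Hence $aAu+Q$ converges in $L^2$.
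\end{proof}

\begin{lemma}\label{L:unique}
Two solutions of \eqref{psi} with the same data and with $\X_7$ locally bounded coincide.
\end{lemma}

\begin{proof}
Mark the second solution with a hat, and put $v=u-\hat u$. Then
\[
v_{ss}+\frac\beta2v_s+aAv=(\hat a-a)A\hat u+\hat Q-Q .
\]
On a compact time interval, $\phi$, $u$ and their first derivatives on $\R\times\Sp$ are bounded, and $\psi$, $J$ are bounded below. The same holds for the second solution. In particular $a$ is Lipschitz and bounded below. Let
\[
D=(\mu-\hat\mu)^2+(\mu_s-\hat\mu_s)^2+\int\big(v_s^2+v^2+ah|\nabla v|^2\big)d\nu .
\]
By the mean value theorem and Lemma \ref{L:norms}(a), $\|a-\hat a\|_1+\|Q-\hat Q\|_0\lesssim D^{1/2}$. The difference of the averages in \eqref{mean} is also $O(D^{1/2})$. Since $H^1\cdot H^5\subset H^0$, we get $\|(\hat a-a)A\hat u\|_0\lesssim D^{1/2}$. Pairing the equation for $v$ with $v_s$ and using \eqref{mean} gives $D_s\lesssim D$. Hence $D=0$.
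\end{proof}

By Lemma \ref{L:norms}, this proves the uniqueness statements in both theorems.

\section{Stability of the self-similarly expanding stars}\label{S4}

In this section $n=7$ and $\beta=\sqrt{2|\delta|}$, so that $\delta=-\beta^2/2$. The condition $E=0$ reads $\overline{(\psi_s+\beta\psi)^2}=-2U[\psi]$. The function $\psi_s+\beta\psi$ is the sum of the constant $\mu_s+\beta(1+\mu)$ and the mean-zero function $I(u_s+\beta u)$. For small perturbations the constant is positive, so $E=0$ is equivalent to
\begin{equation}\label{con}
\mu_s+\beta(1+\mu)=\Big(-2U[1+\mu+Iu]-\overline{\big(I(u_s+\beta u)\big)^2}\Big)^{1/2}.
\end{equation}
The functional $U$ is a smooth function of $(\phi,u)\in C^0\times C^0$ near zero, because $m/x$ is integrable. By \eqref{dU},
\[
U[1+\phi]=\delta(1-\mu)+O\big(\|\phi\|_{L^\infty}^2+\|u\|_{L^\infty}^2\big).
\]
So the right side of \eqref{con} is a smooth function of $(\mu,u,u_s)\in\R\times H^6\times H^5$ near zero, and \eqref{con} has the form
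\begin{equation}\label{con2}
\mu_s=-\tfrac32\beta\mu+O\big(\mu^2+\|u\|_7^2+\|u_s\|_6^2\big).
\end{equation}
We use \eqref{con} in place of \eqref{mean}.

\begin{proposition}[Decay estimate]\label{P:decay}
Suppose that the data have small $\X_7$. Then the system \eqref{Gal}, \eqref{con} with $\mu(0)=\bar\phi_0$ has a solution for all $s\ge0$, and, uniformly in $\ell$,
\[
\X_7(s)^2\lesssim e^{-cs}\big(\bar\phi_0^{\,2}+\|\pa_x\phi_0\|_7^2+\|\pa_x\phi_1\|_6^2\big).
\]
\end{proposition}

\begin{proof}
This is a finite system of ordinary differential equations, smooth near the origin. Put
\[
\cL=\cH+\frac\beta2\langle u,u_s\rangle_6+\frac{\beta^2}8\|u\|_6^2+\mu^2 .
\]
We have
\[
\|u_s\|_6^2+\frac\beta2\langle u,u_s\rangle_6+\frac{\beta^2}8\|u\|_6^2=\frac12\|u_s\|_6^2+\frac12\Big\|u_s+\frac\beta2u\Big\|_6^2 .
\]
Together with \eqref{con2}, this shows that $\cL\simeq\X_7^2$ as long as $\X_7$ is small. By \eqref{en1}, \eqref{en2} and \eqref{con2},
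\[
\cL_s=-\frac\beta2\big(\|u_s\|_6^2+\|u\|_7^2\big)-3\beta\mu^2+O(\X_7^3)\le-c\cL .
\]
A small solution therefore stays small, exists for all $s\ge0$, and decays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L:norms}(c), the data have $\X_7^2\lesssim\E(0)$. Proposition \ref{P:decay} and Lemma \ref{L:limit} give a global solution $(\mu,u)$ of \eqref{wave} and \eqref{con} with
\[
\X_7(s)^2\lesssim\E(0)e^{-cs}.
\]
The data have zero energy, so they satisfy \eqref{con}. Hence $\mu_s(0)=\bar\phi_1$, and $\phi=\mu+Iu$ attains the data.

It remains to check that $\psi=1+\phi$ solves \eqref{psi}. The pair $(u,u_s)$ is Lipschitz in time with values in $H^6\times H^5$, so $\mu_s$ is Lipschitz by \eqref{con}. By \eqref{wave} and Lemma \ref{L:diff}, the left side of \eqref{psi} has vanishing $x$-derivative. It is thus a function $r(s)$ of time alone. By \eqref{con}, the energy of $\chi=\lambda\psi$ vanishes identically. Using \eqref{dU}, we find for almost every time that
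\[
0=\frac d{dt}\Big(\tfrac12\overline{\chi_t^2}+U[\chi]\Big)=\overline{\chi_t(\chi_{tt}+F[\chi])}=\lambda^{-5/2}\big(\mu_s+\beta(1+\mu)\big)\,r .
\]
The factor in front of $r$ is positive, so $r=0$. Finally, Lemma \ref{L:norms}(c) turns the decay of $\X_7^2$ into the decay of $\E$.
\end{proof}

\section{Stability of the linearly expanding stars}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $n=8$, and couple \eqref{Gal} with \eqref{mean} and the data $(\mu,\mu_s)(0)=(\bar\phi_0,\bar\phi_1)$. Put $\cL=\cH+\mu^2+\mu_s^2$. As long as $\X_8$ is small, we have $\cL\simeq\X_8^2$, and the average in \eqref{mean} is $O(\X_8)$. Since $\beta$ is bounded below, \eqref{en1} gives
\[
\cL_s=-\beta\big(\|u_s\|_7^2+\mu_s^2\big)+O(\X_8^2)\le C\cL .
\]
Hence $\cL(s)\le e^{Cs_\infty}\cL(0)$. For small $\tilde\E(0)$ the Galerkin solutions therefore exist on all of $[0,s_\infty)$, and they satisfy $\X_8^2\lesssim\tilde\E(0)$.

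Apply Lemma \ref{L:limit}. The functions $\mu^\ell_{ss}$ are locally bounded, and the average in \eqref{mean} converges by Lemma \ref{L:norms}(a). So the limit solves \eqref{mean} as well as \eqref{wave}, and hence it solves \eqref{psi}. By Lemma \ref{L:norms}(b), $\tilde\E\lesssim\tilde\E(0)$ on $[0,s_\infty)$, that is, for all $\tau\ge0$.

In particular $\|\phi_s\|_{\mathfrak H}=\lambda^{1/2}\|\phi_\tau\|_{\mathfrak H}\lesssim\tilde\E(0)^{1/2}$. Thus $\phi$ has a limit $\phi_\infty$ in $\mathfrak H$ as $s\to s_\infty$. Since $\lambda\simeq1+t$,
\[
\|\phi-\phi_\infty\|_{\mathfrak H}\lesssim\tilde\E(0)^{1/2}(s_\infty-s)\lesssim\tilde\E(0)^{1/2}\lambda^{-1/2}.
\]
The bound on $\tilde\E(\phi_\infty,0)$ follows by weak lower semicontinuity.
\end{proof}

\begin{remark}[Continuity in time]
In both theorems $(u,u_s)$ is continuous with values in $H^n\times H^{n-1}$. To see this, restart the scheme of this section at a time $s_0$, forwards or backwards, on a short interval. By \eqref{en1}, lower semicontinuity and uniqueness, $\cH(s)\le\cH(s_0)+C|s-s_0|$. Now $(u,u_s)$ is weakly continuous, $a$ is continuous in time with values in $L^\infty$, and $\cH$ with $a$ frozen at $s_0$ is the square of an equivalent Hilbert norm. Strong continuity at $s_0$ follows.
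\end{remark}

\appendix

\section{Positivity of the linear operator}\label{AA}

\begin{proof}[Proof of Lemma \ref{L:pos}]
The lowest eigenvalue of $A$ on $\Sp$ is simple and has a positive eigenfunction $e$. This eigenfunction is therefore invariant, and it is a smooth function of $x\in[0,1]$. If $\delta\ge0$, the definition of $A$ gives
\[
\langle Ae,e\rangle=\int_0^1\frac{|(m\sigma e)_x|^2}{m}\,dx+3\delta\langle e,e\rangle>0 .
\]

Let $\delta<0$, and put $\kappa=-\frac34\delta>0$. Following Barta's method \cite{Ba}, we look for a positive supersolution. We take $p=1/W$, for which $\sigma p_x+bp=\frac{40}3+16xW_x/W$. Equation \eqref{LE} reads $4xW_{xx}+6W_x+\pi W^3=\kappa$, and so
\[
Ap=-16\Big(\frac{xW_x}W\Big)_x-\frac{4\kappa}W=\frac{4P}{w^2},\qquad
P=w'^2+\frac{ww'}z+\pi w^4-2\kappa w .
\]
The boundary term $m\sigma^2(pe_x-ep_x)$ vanishes at both ends, so $\langle Ae,p\rangle=\langle e,Ap\rangle$. It therefore suffices to show that $P>0$ on $(0,1]$.

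First, $w$ is decreasing. Indeed, $\frac12w'^2+\frac\pi4w^4-\kappa w$ has derivative $-2w'^2/z$ and is positive at $z=1$, so it is positive on $[0,1]$. At a critical point of $w$ this forces $\pi w^3>4\kappa$, and then $w''<0$ by \eqref{LE}. Hence $z=0$ is the only critical point, and $w'<0$ on $(0,1]$.

Next let $y=(zw)'$, so that $y'=z(\kappa-\pi w^3)$. If $y'(z_1)\ge0$ for some $z_1>0$, then $y'\ge0$ on $[z_1,1]$, and so $y(z_1)\le y(1)=w'(1)<0$. Thus $y$ decreases as long as it is nonnegative, and it stays negative afterwards. It follows that $2\pi w^2y-5\kappa$ changes sign at most once, and only from positive to negative.

Finally, differentiating and using \eqref{LE} gives the identity of Pohozaev type
\[
(z^3P)'=z^2w\,\big(2\pi w^2y-5\kappa\big).
\]
So $z^3P$ first increases and then decreases, where one of the two phases may be absent. It equals $0$ at $z=0$ and $w'(1)^2>0$ at $z=1$. Hence $P>0$ on $(0,1]$.
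\end{proof}

\section{Hardy inequalities and comparison of norms}\label{AB}

This appendix proves Lemma \ref{L:norms}. We use Hardy's inequality in the form
\begin{equation}\label{Hardy}
\int_0^cy^\alpha|f-f(y_*)|^2dy\lesssim\int_0^cy^{\alpha+2}|f'|^2dy,
\end{equation}
where $y_*=c$ if $\alpha>-1$, and $y_*=0$ if $\alpha<-1$.

\begin{lemma}\label{L:dim}
Let $d\ge2$ and $k\ge0$. If $f$ is defined on $(0,\infty)$ and vanishes for large $y$, then
\[
\|f(|\cdot|^2)\|_{H^k(\R^d)}^2\simeq\sum_{j\le k}\int_0^\infty y^{d/2-1+j}|f^{(j)}|^2dy ,
\]
and one side is finite if and only if the other is.
\end{lemma}

\begin{proof}
In the variable $y=|\cdot|^2$ the radial Laplacian is $\Delta_d=4y\pa_y^2+2d\pa_y$. It satisfies
\[
\pa_y\Delta_d=\Delta_{d+2}\pa_y,\qquad -\int(\Delta_df_1)f_2\,y^{d/2-1}dy=4\int f_1'f_2'\,y^{d/2}dy .
\]
For $f\in C_c^\infty[0,\infty)$, induction on $j$ gives
\[
\int\big((-\Delta_d)^jf\big)f\,y^{d/2-1}dy=4^j\int|f^{(j)}|^2y^{d/2-1+j}dy .
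\]
The left side is a constant multiple of $\|\nabla^j(f(|\cdot|^2))\|_{L^2(\R^d)}^2$. Such $f$ are dense in both spaces. In the first, use radial mollification and Whitney's theorem. In the second, replace $f$ by $f(\cdot+\eta)$ with $\eta\downarrow0$, and mollify.
\end{proof}

Define
\[
\|f\|_{Z^N}^2=\sum_{j\le N}\int_0^1m\sigma^j|\pa_x^jf|^2dx .
\]
Apply Lemma \ref{L:dim} near each end of $[0,1]$, using a partition of unity. It shows that $Z^N$ is the radial Sobolev space of order $N$ in dimension $5$ near $x=0$, and in dimension $8$ near $x=1$. In particular, if $\mathbb B$ is the ball of radius $\frac12$ in $\R^5$ and $z$ is its radial variable, then
\begin{equation}\label{Zloc}
\|f\|_{Z^N}^2\simeq\|f\|_{H^N(\mathbb B)}^2+\sum_{k\le N}\int_{1/4}^1|\pa_z^kf|^2w^{3+k}dz .
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:norms}(a)]
Lemma \ref{L:dim} in dimensions $7$ and $10$ gives
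\[
\|u\|_k^2\simeq\sum_{j\le k}\int_0^1m\sigma^{j+1}|\pa_x^ju|^2dx .
\]
By \eqref{Hardy}, $\int m|f-\bar f|^2\le\int m|f-f(\frac12)|^2\lesssim\int m\sigma|f_x|^2$. Hence
\begin{equation}\label{ZH}
\|f\|_{k+1}\lesssim\|f\|_{Z^{k+1}}\simeq|\bar f|+\|f_x\|_k .
\end{equation}
This gives the bounds on $Iu$. The bound on $\bar f$ follows from the Cauchy--Schwarz inequality, since $m/\sigma$ is integrable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:norms}(b)]
Put $D_{2j}=\cS^j$ and $D_{2j+1}=\pa_z\cS^j$. Suppose that $D_{2j-2}f$ and $D_{2j}f$ belong to $L^2(z^4dz)$ near $0$. Then
\[
z^4D_{2j-1}f=\int_0^zr^4D_{2j}f\,dr .
\]
Indeed, a nonzero constant of integration would make $D_{2j-2}f$ behave like $z^{-3}$, which is not in $L^2(z^4dz)$. This formula has two consequences. With the Cauchy--Schwarz inequality near $z=0$ and \eqref{Hardy} near $z=1$, it gives
\[
\|D_{2j-1}f\|_{\delta,2j-1}\lesssim\|D_{2j}f\|_{\delta,2j}.
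\]
It also shows that $\Delta_{\R^5}D_{2j-2}f=D_{2j}f$ holds in distributions across the origin.

On $[\frac14,1]$, the operator $D_k$ equals $\pa_z^k$ plus lower-order terms with smooth coefficients. Combining this with interior elliptic regularity in $\R^5$ and \eqref{Zloc}, we obtain
\[
\sum_{k\le N}\|D_kf\|_{\delta,k}\simeq\|f\|_{Z^N},\qquad N=8,9 .
\]
Thus $\|f\|_{\mathfrak H}\simeq\|f\|_{Z^8}$ and $\tilde\E\simeq\|\phi\|_{Z^9}^2+\|\phi_s\|_{Z^8}^2$. Now use \eqref{ZH}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:norms}(c)]
Write $\phi^i=\pa_s^i\phi$, at a fixed time. By \eqref{ZH}, $\X_7\simeq\|\phi^0\|_{Z^8}+\|\phi^1\|_{Z^7}$.

\emph{Step 1: $\E\lesssim\X_7^2$ for small $\X_7$.} By \eqref{Zloc} it suffices to show that $\|\phi^i\|_{Z^{8-i}}\lesssim\X_7$ for $i\le8$. By \eqref{F},
\[
\phi_{ss}=-\tfrac\beta2\phi_s+G(x,v),\qquad v=(\phi,\phi_x,\sigma\phi_{xx}),
\]
where $G$ is smooth and $G(x,0)=0$. By \eqref{Hardy}, the map $\phi\mapsto v$ is bounded from $Z^{N+2}$ to $Z^N$. The Sobolev calculus in dimension at most $8$ shows that $Z^6$ is stable under smooth composition, and that $Z^{6-j}\cdot Z^{6-l}\subset Z^{6-j-l}$ for $j+l\le6$. Suppose the bound holds for $\phi^0,\dots,\phi^{i+1}$, where $i\le6$. The chain rule then gives $\|\pa_s^iG\|_{Z^{6-i}}\lesssim\X_7$, and the bound for $\phi^{i+2}$ follows.

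\emph{Step 2: if $\E<\infty$, the low odd derivatives vanish at the centre.} By \eqref{Hardy}, $\phi^i\in H^{6-i}(0,\frac12)$ as a function of $z$ for $i\le6$. So $\phi^i\in C^{5-i}[0,\frac12]$ for $i\le5$. We have
\[
\sigma u_x+\tfrac{40}3Wu=\tfrac43w\cS\phi,\qquad 2xu=z\phi_z,\qquad \sigma u^2=\tfrac43w\phi_z^2 .
\]
Hence \eqref{psi} and \eqref{F} can be solved for $\cS\phi$ near $z=0$. Differentiating in $s$, we get $\cS\phi^i=G_i$. Here $G_i$ is affine in $\phi^{i+2}$, and it is a smooth function of
\[
z^2,\qquad \phi^l\quad(l\le i+2),\qquad z\phi^l_z,\quad \phi^l_z\phi^{l'}_z\quad(l,l'\le i).
\]
We use this three times, together with $\cS z^k=k(k+3)z^{k-2}$.
\begin{itemize}
\item For $i\le4$, both $G_i$ and $\phi^i_{zz}$ lie in $L^2(0,\frac12)$. So does $\phi^i_z/z$, and therefore $\phi^i_z(0)=0$.
\item For $i\le2$, every argument of $G_i$ is now a constant plus $o(z)$. So is $\cS\phi^i$, and therefore $\pa_z^3\phi^i(0)=0$.
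\item Every argument of $G_0$ is now an even polynomial plus $o(z^3)$. So is $\cS\phi^0$, and therefore $\pa_z^5\phi^0(0)=0$.
\end{itemize}

\emph{Step 3: $\X_7^2\lesssim\E$.} Let $(f,N)$ be $(\phi^0,8)$ or $(\phi^1,7)$, and let $p$ be the Taylor polynomial of $f$ at $z=0$ of degree $N-3$. Its coefficients are $O(\E^{1/2})$. It is even by Step 2, so it is smooth on $\R^5$. Repeated use of \eqref{Hardy} gives
\[
\int_0^{1/2}\big|z^{l-N}\pa_z^l(f-p)\big|^2z^4dz\lesssim\E,\qquad 0\le l\le N .
\]
The derivatives of $f-p$ in $\R^5$ of order at most $N$ are bounded pointwise by a multiple of $\sum_{l\le N}z^{l-N}|\pa_z^l(f-p)|$, and a point is removable for $H^1(\R^5)$. Hence $\|f\|_{H^N(\mathbb B)}^2\lesssim\E$, and \eqref{Zloc} completes the proof.
\end{proof}

\end{document}
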